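\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1} }
\begin{document}

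\title{Steady Free Fall of a Rigid Body in a Viscous Fluid\\
with Arbitrarily Large Lift-to-Drag Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body of net weight ${\rm F}$ can translate steadily with velocity $\xi$ through an unbounded Navier-Stokes liquid only if the angle between ${\rm F}$ and $\xi$ is less than $\pi/2$. We prove that, for large weights, there is no other restriction. For every such angle, every speed and every sufficiently large weight, there is a smooth homogeneous body, diffeomorphic to a ball, that has a steady free fall with exactly these data. The path can thus be as close to horizontal as one wishes. In particular, the lift-to-drag ratio of steady three-dimensional flows past an obstacle, with the no-slip condition, has no upper bound.
\end{abstract}

\section{Introduction}

Consider a rigid body $\cB$ that moves under its own weight in an unbounded Navier-Stokes liquid. If the motion is a steady translation with velocity $\xi$, the power ${\rm F}\cdot\xi$ of the net weight equals the rate of viscous dissipation, so the body must descend. This balance does not say how steep the descent has to be. Aerodynamics is built on the expectation that a well-designed body can glide along an almost horizontal path, that is, experience a force almost orthogonal to its velocity.

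We first recall what is known about a body driven by given forces and torques. Weak solutions of the initial-boundary value problem were constructed by Serre \cite{Se}. Strong solutions were obtained locally in time by Galdi \& Silvestre \cite{GS}, and globally, for small data, by Cumsille \& Takahashi \cite{CT}. The return to rest was proved for a ball by Ervedoza {\em et al.} \cite{EMT}, and for arbitrary shapes by Galdi \cite{Ga23} and Maity \& Tucsnak \cite{MT}. Further stability and regularity results are in \cite{Hi,MP,GP}. In \cite{Ga23} the force is square integrable in time. The constant force of free fall is singled out there as an outstanding problem, with the steady falls as the expected terminal states at small weight.

Steady falls, possibly spinning, exist for every body and every weight, by theorems of Weinberger \cite{We} and Serre \cite{Se}; see also \cite{GaH}. These theorems rest on the energy estimate and do not identify the direction of the fall. Information on it comes from expansions at small Reynolds number \cite{HB,Cox,GV}, where gliding is poor. A slender rod in Stokes flow, for instance, deviates from the vertical by at most about $19.5^\circ$. Good gliding is predicted at large Reynolds number by the theories of the boundary layer, of the thin airfoil and of the lifting line \cite{Pr,Gl}. These theories are formal. The rigorous results on steady boundary layers, such as \cite{GM,GI}, concern plane flows along a wall, and do not give the force on a finite body.

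This leaves a basic question about the terminal states of free fall. Do the Navier-Stokes equations allow a heavy body to glide at an arbitrarily small slope, or is there a universal bound for the ratio of lift to drag? We know of no earlier rigorous answer.

Our aim is to show that there is no such bound. In fact, every velocity with ${\rm F}\cdot\xi>0$ occurs, once the weight is large in terms of the angle (Theorem \ref{th}). We construct the flow first and the body last. A cloud of small particles acts on the liquid as a friction, and by mixing particles of different orientations one can produce any force that points nearly against the local velocity. The momentum equation is thereby relaxed to an inequality, which we solve explicitly for a wing section. We then pass to a wing of finite span, solving the full nonlinear equations in its wake. Finally, a fixed-point argument adjusts the sizes of the particles so that the equations hold exactly around one connected body.

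Several ingredients are borrowed. The friction law is Brinkman's, derived by Allaire \cite{Al} and extended in \cite{DGR,HMS}; Lemma \ref{l:body} uses the correctors of those papers. Such a friction serves as a design material in numerical shape optimization \cite{BP}. The wing follows the classical picture of \cite{Pr,Gl}, and differential inequalities are a standard tool for the Prandtl equations \cite{OS}. The treatment of the wake by planar flows is related to the work of Chemin \& Gallagher \cite{CG}, and the $L^4$ setting for steady flows is that of Galdi \cite{Ga07}.

Section 2 contains the equations and the main theorem. In Section 3 we construct the wing section (Lemmas \ref{l:prof} and \ref{l:sec}) and study the Oseen operator on long wakes (Lemma \ref{l:os}). In Section 4 we build the finite wing (Lemma \ref{l:wing}) and the bodies (Lemma \ref{l:body}), and prove the theorem.

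\section{Mathematical Formulation and Main Result}

Let $\cB\subset\R^3$ be a smooth compact body, $\cD:=\R^3\setminus\cB$ and $\Sigma:=\partial\cB$. Denote by $x_G$ the centroid of $\cB$, and by $n$ the unit normal to $\Sigma$ directed into $\cB$. The liquid has density $\varrho$ and viscosity $\mu$. Its stress tensor is $T(u,p)=2\mu D(u)-p\,{\rm I}$, where $D(u)$ is the symmetric part of $\nabla u$. If $\cB$ is homogeneous with density $\varrho_\cB$, gravity and buoyancy amount to the force
\begin{equation}\label{weight}
{\rm F}=(\varrho_\cB-\varrho)\,|\cB|\,g
\end{equation}
applied at $x_G$. A {\em steady translational fall} with velocity $\xi$ is a solution of
\begin{equation}\label{fall}
\begin{array}{c}
\varrho\,(u-\xi)\cdot\nabla u=\Div T(u,p),\qquad \Div u=0\qquad\text{in }\cD,\\[4pt]
u=\xi\ \text{ at }\Sigma,\qquad \displaystyle\lim_{|x|\to\infty}u(x)=0,\\[6pt]
\displaystyle\int_\Sigma T(u,p)\cdot n={\rm F},\qquad
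\int_\Sigma (x-x_G)\times T(u,p)\cdot n=0 .
\end{array}
\end{equation}
These are the time-independent solutions, with zero angular velocity, of the system studied in \cite{Ga23}, for a constant force and zero torque. If $\xi\ne0$ and $\nabla u\in L^2(\cD)$, the energy equality \cite[Chapter X]{GaB} gives
\begin{equation}\label{energy}
{\rm F}\cdot\xi=2\mu\|D(u)\|_2^2>0 .
\end{equation}
Our main result is a converse to \eqref{energy}.

\begin{theorem}\label{th}
For every $\alpha\in[0,\pi/2)$ there is $W(\alpha)>0$ with the following property. Let $\varrho,\mu>0$, and let $\xi$ and ${\rm F}$ be nonzero vectors that form the angle $\alpha$ and satisfy
$$
|{\rm F}|\ge W(\alpha)\,\mu^2/\varrho .
$$
Then there are a body $\cB$ of class $C^\infty$, diffeomorphic to a closed ball, and a solution $(u,p)\in C^\infty(\overline{\cD})$ of \eqref{fall} with $\nabla u\in L^2(\cD)$.
\end{theorem}

The components of the force along $\xi$ and orthogonal to $\xi$ are the drag and the lift, and their magnitudes are $|{\rm F}|\cos\alpha$ and $|{\rm F}|\sin\alpha$. We therefore obtain the following statement for a fixed obstacle.

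\begin{corollary}
Fix the liquid and a nonzero velocity at infinity. For every $N>0$ there are a smooth obstacle, diffeomorphic to a ball, and a smooth steady flow past it, with finite Dirichlet integral and no slip, whose lift is $N$ times its drag.
\end{corollary}

Some comments are in order. Given any gravity $g$ with the direction of ${\rm F}$, relation \eqref{weight} determines the density $\varrho_\cB$. Thus Theorem \ref{th} describes a free fall in the strict sense, with no control and no external torque. The slope of the path is $\cot\alpha$, and it can be arbitrarily small.

The theorem also has limits. The body is a finely branched structure that imitates a porous wing. It depends on the data, and we give no bound on its size or on $W(\alpha)$. Nothing is claimed for a conventional solid airfoil. Nor do we prove that the fall is stable, or that it is reached from rest.

From now on we measure velocities in units of $|\xi|$ and lengths in units of $\mu/(\varrho|\xi|)$. The unit of force is then $\mu^2/\varrho$, and after a rotation we may assume
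\begin{equation}\label{norm}
\varrho=\mu=1,\qquad \xi=-e_1,\qquad {\rm F}=-|{\rm F}|(\cos\alpha,\sin\alpha,0).
\end{equation}
A set or a field is called {\em symmetric} if it is invariant under the reflection $x_3\mapsto-x_3$. We write $\|\cdot\|_q$ for the $L^q$ norm, $B_R:=\{|x|<R\}$, $\langle x\rangle:=1+|x|$ and $(\Div G)_i:=\partial_jG_{ij}$.

\section{Preliminary Results}

The forces that a body will be able to imitate are the following ones.

\begin{definition}
Let $0<\vartheta<\pi/2$. A pair of vector fields $(U,f)$ is {\em $\vartheta$-passive} if $\inf|U|>0$ and, wherever $f\ne0$, the angle between $-f$ and $U$ is at most $\vartheta$.
\end{definition}

We begin with a boundary layer and its wake. In the next two lemmas $x$, $y$ and $Y$ are scalar variables. Set
$$
\rho(\eta):=\frac1{1+\eta^2},\qquad
m_r(x):=\begin{cases}e^{14x},&x\le0,\\ (1+x)^{-r},&x\ge0.\end{cases}
$$
For a function $q(x,Y)$ and a number $a\in[0,1]$, set
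$$
k_a:=(1-aq)\,q_x+a\,q_Y\int_0^Yq_x\,dY'-q_{YY}.
$$
Then $ak_a$ is the retarding force that must be added to the Prandtl equations for $1-aq$ to be the tangential velocity of a solution.

\begin{lemma}\label{l:prof}
There are a compact interval $I$ with nonempty interior, a smooth function $\delta(x)$ comparable to $1+\max(x,0)^{1/2}$, and a smooth function $q(x,Y)\in(0,1]$, even in $Y$, such that the following holds with $\rho=\rho(Y/\delta(x))$.
\begin{itemize}
\item[\rm(i)] $q=1$ exactly on $I\times\{0\}$, and $q=\rho$ for $x\in I$. Near $I\times\{0\}$ we have $|\int_0^Yq_x|\le C(1-q)$.
\item[\rm(ii)] $c\,m_{7/4}\,\rho\le k_a\le C\,m_{7/4}\,\rho$ for all $a\in[0,1]$, with $c>0$.
\item[\rm(iii)] $|\partial_x^i\partial_Y^jq|\le C_{ij}\,m_{1/2+i+j/2}\,\rho$ and $|\partial_Y^jk_0|\le C_j\,m_{7/4+j/2}\,\rho$. Moreover, $q_Y/\rho\to0$ as $|Y|\to\infty$, locally uniformly in $x$.
\end{itemize}
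\end{lemma}

\pf We first try $q=A(x)\rho(\eta)$, with $\eta=Y/\delta(x)$, $0<A\le1$ and $\delta'\ge0$. A direct computation gives
\begin{equation}\label{ka}
\frac{\delta^2k_a}{A}=-\rho''-\delta\delta'\rho'\int_0^\eta(1-aA\rho)+\frac{\delta^2A'}{A}\,B,\qquad
B:=(1-aA\rho)\rho+aA\rho'\int_0^\eta\rho .
\end{equation}
We have $\rho''\le6\rho$ and $|B|\le2\rho$, and $B\ge\rho/2$ if $A\le1/6$. The second term in \eqref{ka} is at least $2\delta\delta'\eta(\eta-\arctan\eta)\rho^2\ge0$. Since $-\rho''(0)=2$, there is $\beta\ge1$ such that the first two terms add up to at least $\rho$ whenever $\delta\delta'=\beta$.

Let $\delta$ be smooth and nondecreasing, with $\delta=1$ for $x\le0$ and $\delta^2=2\beta x$ for $x\ge1$. Put $\varepsilon:=1/(8\beta)$. Choose a smooth $A$ such that
$$
A'=14A\ \ (x\le1),\qquad A'\ge0\ \text{ and }\ A\le\tfrac16\ \ (x\le2),\qquad |xA'|\le\varepsilon A\ \ (x\ge2),
$$
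such that $A=1$ exactly on an interval $I$, and such that $A=A_0x^{-\varepsilon}$ for large $x$. In each of the ranges $x\le1$, $1\le x\le2$ and $x\ge2$, the right-hand side of \eqref{ka} is at least $\rho/2$. Near $I\times\{0\}$ we have $1-q\ge c(1-A+Y^2)$ and $|q_x|\le|A'|+CY^2$. Also $|A'|\le C(1-A)^{1/2}$ there, because $1-A$ is smooth and nonnegative. This gives (i). It remains to improve the decay as $x\to+\infty$.

For $x\ge1/2$, let now $\eta=Y/\sqrt{2\beta x}$. Let $\chi(x)\in[0,1]$ be smooth, equal to $1$ for $x\le1$ and to $0$ for $x\ge2$, and put
$$
\tilde k:=\chi\,(\partial_x-\partial_Y^2)(x^{-\varepsilon}\rho)+(1-\chi)\,x^{-7/4}\rho .
$$
By \eqref{ka} with $a=0$, $\tilde k$ is comparable to $x^{-7/4}\rho$. Let $\tilde q$ be the bounded solution of $\tilde q_x-\tilde q_{YY}=\tilde k$ that equals $x^{-\varepsilon}\rho$ for $x\le1$.

As a function of $Y$, $\tilde k(x',\cdot)$ is bounded by $C(x')^{-5/4}$ times a Poisson kernel of width $\sqrt{x'}$. The convolution of that kernel with the heat kernel at time $x-x'$ is at most $Cx^{-1/2}\rho$. In Duhamel's formula we put the $Y$-derivatives on the heat kernel for $x'<x/2$ and on $\tilde k$ for $x'>x/2$. We get the $x$-derivatives from the equation. The result is
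$$
|\partial_x^i\partial_Y^j\tilde q|\le Cx^{-1/2-i-j/2}\rho,
$$
and $\tilde q_Y=O(|Y|^{-3})$ for bounded $x$. In particular,
$$
|\tilde q\tilde q_x|+\Big|\tilde q_Y\int_0^Y\tilde q_x\Big|\le Cx^{-2}\rho\le C\tilde k .
$$
For a large $X$, redefine $q:=A_0X^{-\varepsilon}\tilde q(x/X,Y/\sqrt X)$ on $x\ge X/2$. This agrees with the previous definition for $x\le X$. On $x\ge X/2$ we have $q<1$ and
$$
k_a=A_0X^{-1-\varepsilon}\big(1+O(X^{-\varepsilon})\big)\,\tilde k(x/X,Y/\sqrt X).
$$
Properties (ii) and (iii) follow.\done

We now let this layer carry a lift. The result is a family of plane flows, indexed by a parameter $s$ that will become the position along the span.

\begin{lemma}\label{l:sec}
Let $\alpha\in[0,\pi/2)$ and $0<\vartheta<\pi/2$. There are smooth plane fields $v(x,y,s)$, $f(x,y,s)$ and a pressure $p(x,y,s)$, even in $s$ and zero for $|s|\ge1$, such that $U:=e_1+v$ satisfies, for each $s$,
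$$
U\cdot\nabla U-\Delta U+\nabla p=f,\qquad \Div U=0\qquad\text{in }\R^2 .
$$
The fields $v$ and $f$ are bounded with all their derivatives, and have the following properties.
\begin{itemize}
\item[\rm(a)] $(U,f)$ is $\vartheta$-passive on $\R^2\times\R$, and $f\ne0$ for $|s|<1$.
\item[\rm(b)] $\int f\,dx\,dy\,ds=-F_0(\cos\alpha,\sin\alpha)$ for some $F_0>0$.
\item[\rm(c)] $v=Ve_1+v^\circ$, where $|V|\le C/(|x|^{1/2}+|y|)$ and $\sup_{y,s}|v^\circ|\in L^2(\R_x)$. Moreover, $v\to0$ as $|x|+|y|\to\infty$, uniformly in $s$.
\item[\rm(d)] $v$ and $p$ are bounded in $L^4(\R^2)$. The fields $f$ and $H:=f-v\cdot\nabla v$, and each of their $s$-derivatives, are bounded in $L^1(\R^2)$.
\end{itemize}
\end{lemma}

\pf We work with viscosity $h^2$, where $h$ is small, and rescale lengths at the end. Fix the following smooth functions.
\begin{itemize}
\item $a(s)\in[0,1]$ is even, positive exactly on $(-1,1)$, and equal to $1$ exactly on $[-\frac12,\frac12]$.
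\item $\gamma_0(x,s)$ is even in $s$, has integral $1$, and is supported in the interior of $I\times[-\frac12,\frac12]$.
\item $\theta(Y)\ge0$ has compact support and integral $1$, and $\theta(0)>0$.
\end{itemize}
By Lemma \ref{l:prof}(ii), $C_0:=\int ak_a\,dx\,dY\,ds$ is finite and positive. Let $\gamma:=-N\gamma_0$, where $|N|\le N_0:=1+C_0\tan\alpha$. Below, $o(1)$ refers to $h\to0$, and all estimates are uniform in $s$ and $N$.

\step{Step 1. The velocity.} Define $\sigma(x,s)$ and the variable $Y$ by
$$
\sigma_x=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{\gamma(x',s)}{x-x'}\,dx',\qquad\sigma(0,s)=0,\qquad Y:=\frac yh-\sigma .
$$
Thus $|\sigma|\le C\log(2+|x|)$ and $|\partial_x^j\sigma|\le C\langle x\rangle^{-j}$ for $j\ge1$. The subscript in $q_x$ denotes the derivative at fixed $Y$, whereas $\partial_x$ is taken at fixed $y$. Put
$$
V:=-a\,q(x,Y),\qquad\Omega:=\gamma\,\theta(Y),\qquad U:=(1+V)e_1+hb,
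$$
where $b$ is the decaying solution of $h\Div b=-\partial_xV$, $h\curl b=\Omega$. Then $\Div U=0$, and the vorticity of $U$ is $\omega=\Omega-\partial_yV$.

Regard $S_1:=-\partial_xV$ and $S_2:=\Omega$ as functions of $x$ and $Z:=y/h$. They do not depend on $h$. With $P_\tau:=\tau/(\pi(x^2+\tau^2))$ and $Q_\tau:=x/(\pi(x^2+\tau^2))$, the Biot--Savart formula reads
\begin{equation}\label{BS}
\begin{aligned}
b_1&=\tfrac12\int\big[Q_\tau*S_1-\sgn(Z-Z')\,P_\tau*S_2\big](x,Z')\,dZ',\\
b_2&=\tfrac12\int\big[\sgn(Z-Z')\,P_\tau*S_1+Q_\tau*S_2\big](x,Z')\,dZ',
\end{aligned}
\end{equation}
where $\tau=h|Z-Z'|$ and the convolutions are in $x$. By Lemma \ref{l:prof}(iii),
$$
|\partial_x^jS_i|\le C\langle x\rangle^{-3/2-j}\rho(Z/\langle x\rangle^{1/2}),
$$
and the derivatives in $Z$ and $s$ obey the same bound. Split $S_i$ smoothly into pieces supported where $\langle x\rangle\sim2^l$, $l\ge0$. The $l$-th piece contributes at most $C2^{-l(1+j)}\langle x/2^l\rangle^{-1-j}$ to $\partial_x^jb$, whatever the values of $\tau$. Summation gives
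\begin{equation}\label{bb}
|\partial_x^jb|\le C_j\,\langle x\rangle^{-1-j}\log(2+|x|),
\end{equation}
uniformly in $h$ and $y$, and likewise for the derivatives in $Z$ and $s$.

As $\tau\to0$, $P_\tau*$ tends to the identity and $Q_\tau*$ to the Hilbert transform. Since $S_1=a(q_x-\sigma_xq_Y)$ and $q$ is even, \eqref{BS} shows that $b_2\to a\int_0^Yq_x+\sigma_xV+\sigma_x$. Hence
\begin{equation}\label{eh}
\epsilon_h:=b_2-\sigma_x(1+V)-a\int_0^Yq_x\to0,\qquad
|\epsilon_h|\le C\langle x\rangle^{-1}\log(2+|x|).
\end{equation}
The convergence is locally uniform in $(x,Y)$, with all derivatives.

\step{Step 2. The force.} Take $p:=-hb_1-\frac12h^2|b|^2$, so that
$$
\Phi:=p+\tfrac12|U|^2=\tfrac12(1+V)^2+hb_1V .
$$
The force $f:=U\cdot\nabla U-h^2\Delta U+\nabla p$ has the components
$$
f_1=-U_2\omega+h^2\partial_y\omega+\partial_x\Phi,\qquad f_2=U_1\omega-h^2\partial_x\omega+\partial_y\Phi .
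$$
Using $h\partial_yb_1=h\partial_xb_2-\Omega$, we find
\begin{equation}\label{f}
\begin{aligned}
f_1&=-ak_a-a\epsilon_hq_Y+h\,\partial_x(b_1V)-hb_2\Omega+h^2\partial_y\Omega,\\
f_2&=\Omega+hb_1\Omega+hV\partial_xb_2-h^2\partial_x\omega .
\end{aligned}
\end{equation}
By \eqref{bb} and Lemma \ref{l:prof}, the terms with an explicit factor $h$ or $h^2$ are $O(h)\,ak_a$. Next consider $\epsilon_hq_Y/k_a$. It tends to zero as $|x|\to\infty$, uniformly in $h$ and $Y$, by \eqref{eh} and Lemma \ref{l:prof}(ii),(iii). For bounded $x$, it tends to zero as $|Y|\to\infty$, uniformly in $h$. On compact sets it is $o(1)$. Therefore, uniformly on $\R^2$,
\begin{equation}\label{f1}
f=(-ak_a,\ \gamma\theta)+o(1)\,ak_a .
\end{equation}

\step{Step 3. Making the lift passive.} The vertical force $\gamma\theta$ in \eqref{f1} is transversal to the stream. We concentrate it on the line where $1-aq$ vanishes, and let the liquid seep slowly across that line.

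Write $U=(\partial_y\psi,-\partial_x\psi)$, with $\psi=0$ at $x=Y=0$. By \eqref{bb} and \eqref{eh}, $\psi/h$ converges to $\int_0^Y(1-aq)$ locally in $(x,Y)$, with all derivatives. So does
$$
\Psi_h:=\int_0^Y(1-aq)\,dY'+h^4Y-h\int_0^x\ell\,dx',\qquad\text{where }\ \ell:=-\frac{\gamma\,\delta}{2\pi}.
$$
Let $\chi_0(x,Y,s)$ be a cut-off function, even in $s$ and compactly supported in $\{a>\frac12\}$. We take it equal to $1$ near the set $\{aq=1\}$ and near the support of $\gamma\theta$. Replace $\psi$ by $\psi+\chi_0(h\Psi_h-\psi)$, and keep $p$. On the support of $\chi_0$, the fields $U_1$ and $U_2/h$ are bounded, and change by $o(1)$, with all derivatives in $(x,Y)$. The operators $\partial_x$, $U_2\partial_y$ and $h^2\partial_y^2$ have bounded coefficients in these variables. Hence $f$ changes by $o(1)$ on that support, and \eqref{f1} still holds.

Where $\chi_0\ne1$, the function $1-aq$ is bounded away from zero, and $U=(1-aq)e_1+o(1)$. In the interior of $\{\chi_0=1\}$,
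$$
U_1=1-aq+h^4,\qquad U_2=h\sigma_xU_1+ha\int_0^Yq_x+h^2\ell .
$$
By Lemma \ref{l:prof}(i) this gives
\begin{equation}\label{dirU}
U=U_1\,\big(1,\ t+O(h)\big),\qquad t:=\frac{h^2\ell}{1-aq+h^4}.
\end{equation}
In particular, $\inf U_1>0$ for each small $h$.

For $x\in I$ define
$$
\theta_h(x,Y):=\frac1{n_h(x)}\,\frac{h^2\theta(Y)}{1-\rho+h^4},
$$
where $n_h$ is chosen so that $\int\theta_h\,dY=1$. Then $n_h\to\pi\delta\,\theta(0)$, and the $x$-derivative of $\theta_h$ at fixed $Y$ is at most $C\theta_h$ in absolute value. Add to $p$ the compactly supported function $h\gamma\int_{-\infty}^Y(\theta_h-\theta)\,dY'$. This adds $\gamma(\theta_h-\theta)$ to $f_2$. It changes $f_1$ by $O(h)(1+|\gamma|\theta_h)$, and only on a fixed compact set where $a=1$. Thus
\begin{equation}\label{f2}
f=(-ak_a,\ \gamma\theta_h)+o(1)\,(ak_a+|\gamma|\theta_h).
\end{equation}
Where $\gamma\ne0$ we have $a=1$, $q=\rho$ and $k_1(x,0)=2/\delta^2$. By the choice of $\ell$, the slope of the leading term in \eqref{f2} is there
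$$
-\frac{\gamma\theta_h}{k_1}=t\ \frac{\theta(Y)}{\theta(0)}\ \frac{k_1(x,0)}{k_1(x,Y)}\ \big(1+o(1)\big).
$$
For $|Y|\le Y_0$, the factor multiplying $t$ is close to $1$ if $Y_0$ and $h$ are small. For $|Y|\ge Y_0$, both this slope and $t$ are $o(1)$. Comparing with \eqref{dirU}, we see that the angle between $-f$ and $U$ tends to zero uniformly as $h\to0$. This proves (a).

\step{Step 4. Conclusion.} Since $dy=h\,dY$, \eqref{f2} yields
$$
\int f\,dx\,dy\,ds=-h\,\big[(C_0,N)+o(1)\big].
$$
Fix $h$ small. The integral is continuous in $N\in[-N_0,N_0]$, so some value of $N$ gives (b).

The modifications of Step 3 are smooth and compactly supported, and may be ignored in checking (c) and (d). The two bounds in (c) follow from Lemma \ref{l:prof}(iii) and \eqref{bb}. That lemma also gives $V\in L^r$ for $r>3$, $\partial_yV\in L^r$ for $r>3/2$, and $\partial_xV\in L^r$ for $r>1$. By the Calder\'on--Zygmund and Sobolev inequalities, $\nabla b\in L^r$ for $1<r<\infty$ and $b\in L^r$ for $r>2$. Hence $v,p\in L^4$, and $v\to0$ at infinity by uniform continuity. Moreover,
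$$
v\cdot\nabla v=v_1\partial_xv+v_2\partial_yv\in L^4\cdot L^{4/3}+L^{5/2}\cdot L^{5/3}\subset L^1 .
$$
In \eqref{f}, $f+ak_0e_1$ is bounded by $Cm_2\,\rho\log(2+|x|)$, which is integrable, and so is $k_0$. Differentiation in $s$ preserves all these integrability properties. Indeed, each factor $\partial_s^j\sigma=O(\log(2+|x|))$ comes with an additional $Y$-derivative, which gains $\langle x\rangle^{-1/2}$ for $x>0$, while for $x<0$ the decay is exponential. This proves (d). Finally, the change of variables $(x,y)\mapsto(x,y)/h^2$ makes the viscosity equal to $1$ and preserves (a)--(d).\done

We return to three dimensions and write $x=(x_1,x')$. Let $\zeta=(\zeta_1,\zeta')$ be the Fourier variable and $\mathbb P(\zeta):={\rm I}-\zeta\otimes\zeta/|\zeta|^2$. The solution operator $\cO$ of the Oseen system
$$
\partial_1v-\Delta v+\nabla p=f,\qquad\Div v=0\qquad\text{in }\R^3
$$
has the symbol $\mathbb P(\zeta)/(i\zeta_1+|\zeta|^2)$. Put $\cT G:=-\cO\Div G$. On a wake of width $L$ we shall use the rescaling
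\begin{equation}\label{scal}
w_L(x):=L\,w(L^2x_1,Lx'),\qquad G_L(x):=L^2G(L^2x_1,Lx').
\end{equation}
It preserves $\|w\|_4$ and $\|G\|_2$, and turns $\cT$ into the operator
$$
\widehat{\cT_LG}=-\frac{i\,\mathbb P(\zeta_L)\,\widehat G\,\zeta_L}{i\zeta_1+|\zeta_L|^2},\qquad\zeta_L:=(\zeta_1/L,\zeta').
$$
The formula also makes sense for $L=\infty$. For $w=\cT_\infty G$, the variable $x_1$ plays the role of time. The pair $(w_2,w_3)$ solves the planar Stokes system driven by the block $(G_{jk})_{j,k\ge2}$, and $w_1$ solves the planar heat equation driven by $(G_{12},G_{13})$.

Let $\cY$ be the completion of the Schwartz class in the norm
$$
\|w\|_\cY:=\big\||\partial_1|^{1/2}w\big\|_2+\|\nabla'w\|_2+\sup_{x_1}\|w(x_1,\cdot)\|_{L^2(\R^2)} .
$$
This norm is invariant under \eqref{scal}, and $\cY\subset L^4(\R^3)$ by Ladyzhenskaya's inequality. For a vector field $c$ we write $\cM_cw:=c\otimes w+w\otimes c$.

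\begin{lemma}\label{l:os}
{\rm(i)} The operators $\cT_L:L^2\to\cY$, $1\le L\le\infty$, are uniformly bounded, and $\cT_L\to\cT_\infty$ strongly. Moreover, $\|(\cT_L-\cT_\infty)G\|_2\le CL^{-1}\|G\|_2$.

{\rm(ii)} Let $c=c^{(1)}e_1+c^{(2)}+c^{(3)}$, where
$$
|c^{(1)}|\le\frac M{|x_1|^{1/2}+|x_2|},\qquad\big\|\sup_{x'}|c^{(2)}|\big\|_{L^2(\R)}\le M,\qquad\|c^{(3)}\|_4\le M .
$$
Then $\cM_c:\cY\to L^2$ is bounded, and ${\rm I}-\cM_c\cT_\infty$ is invertible on $L^2$. The norms of $\cM_c$ and of the inverse are bounded in terms of $M$ alone.
\end{lemma}

\pf (i) By scaling, it is enough to prove the two bounds for $L=1$. The symbol of $\cT$ is bounded by $\mathfrak m:=|\zeta|/|i\zeta_1+|\zeta|^2|$. We have $(|\zeta_1|^{1/2}+|\zeta'|)\,\mathfrak m\le C$, and
$$
\int\mathfrak m^2\,d\zeta_1\le\int\Big(\frac1{1+\zeta_1^2}+\frac{|\zeta'|^2}{\zeta_1^2+|\zeta'|^4}\Big)d\zeta_1=2\pi .
$$
These two facts give the bound in $\cY$, and the same argument applies to $\cT_\infty$. Next, $|\mathbb P(\zeta)-\mathbb P(\zeta_\infty)|\le C|\zeta_1|/|\zeta|$. So the symbol of $\cT-\cT_\infty$ is bounded by
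$$
\frac{C|\zeta_1|}{|i\zeta_1+|\zeta|^2|}+\frac{|\zeta'|\,\zeta_1^2}{|i\zeta_1+|\zeta|^2|\ |i\zeta_1+|\zeta'|^2|}\le C .
$$
Strong convergence is clear when $\widehat G$ has compact support away from $\zeta'=0$, and such $G$ are dense.

(ii) In the $(x_1,x_2)$-plane, the kernel of $(\partial_1-\partial_2^2)^{-1/2}$ is a multiple of $x_1^{-1}e^{-x_2^2/4x_1}1_{x_1>0}$, which belongs to the Lorentz space $L^{3/2,\infty}$. The function $(|x_1|^{1/2}+|x_2|)^{-1}$ belongs to $L^{3,\infty}$. We apply O'Neil's inequalities $L^{3/2,\infty}*L^2\subset L^{6,2}$ and $L^{3,\infty}\cdot L^{6,2}\subset L^2$ \cite{ON} for each $x_3$, and obtain $\|c^{(1)}w\|_2\le CM\|w\|_\cY$. The other two parts of $c$ are handled by H\"older's inequality.

Now consider the equation $G-\cM_c\cT_\infty G=G^0$. The equations for the block $(G_{jk})_{j,k\ge2}$ are closed. They involve only $c_2$ and $c_3$, and hence not $c^{(1)}$. Divide the $x_1$-axis into finitely many intervals on which the norms of $c^{(2)}$ and $c^{(3)}$ are small; their number depends only on $M$. The values of $\cT_\infty G$ for $x_1<t$ depend only on those of $G$ for $x_1<t$. We can therefore solve for the block, uniquely, by a Neumann series on one interval after the other. The equations for $G_{1k}$, $k=2,3$, read
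$$
G_{1k}-c_k(\cT_\infty G)_1=G^0_{1k}+c_1(\cT_\infty G)_k .
$$
Their right-hand sides are now known elements of $L^2$, and they are solved in the same way. The remaining entries are then given explicitly.\done

\section{Proof of the Main Result}

Two more lemmas are needed. The first assembles the plane sections into a wing of span $2L$. The trailing vortices of this wing are not a small perturbation in the sense of \eqref{scal}. We can control them because they evolve, in the limit $L\to\infty$, by the planar Navier-Stokes equations.

Let $\cZ$ be the space of symmetric vector fields in $L^4(\R^3)\cap L^5(\R^3)$. Since $\nabla\cT$ is bounded on $L^2$, the operator $\cT$ maps $L^2$ into $L^4\cap L^6$. By Sobolev's inequality, $\cO$ maps $L^{6/5}$ into the same space.

\begin{lemma}\label{l:wing}
Let $\alpha$, $\vartheta<\pi/4$ and $F_0$ be as in Lemma \ref{l:sec}. There is $L_0$ such that, for every $L\ge L_0$, there are smooth symmetric fields $v_*\in L^4\cap L^\infty$ and $f_*\in L^1\cap L^\infty$ with
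\begin{equation}\label{star}
v_*=\cO f_*+\cT(v_*\otimes v_*),\qquad\int f_*=-LF_0(\cos\alpha,\sin\alpha,0).
\end{equation}
The pair $(e_1+v_*,f_*)$ is $2\vartheta$-passive, and $f_*\ne0$ exactly in the slab $\Pi:=\{|x_3|<L\}$. Furthermore, there is a symmetric field $c_0\in C_0^\infty(\Pi)$ such that
$$
\cA:={\rm I}-\cT\cM_{v_*-c_0}
$$
is invertible on $\cZ$.
\end{lemma}

\pf We regard the fields $v,f,H$ of Lemma \ref{l:sec} as fields on $\R^3$, with third component zero and $s=x_3/L$. Then $\Div v=0$ and $H=f-\Div(v\otimes v)$. Let $\chi(x_1,x_2,s)\in[0,1]$ be a cut-off function, even in $s$ and compactly supported in $\R^2\times(-1,1)$. It will be chosen independently of $L$. Put
$$
c_0:=\chi v,\qquad c:=(1-\chi)v,\qquad w^0:=\cO H-v .
$$
We look for a symmetric field $G\in L^2$ such that
\begin{equation}\label{G}
G=\cM_cw+w\otimes w,\qquad w:=w^0+\cT G .
\end{equation}
Given such a $G$, \eqref{star} holds with
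\begin{equation}\label{fs}
v_*:=v+w,\qquad f_*:=f+\Div(\cM_{c_0}w).
\end{equation}
We solve \eqref{G} in the variables \eqref{scal}.

\step{Step 1. Convergence of the data.} Let $\widehat H$ be the Fourier transform of $H$ in $(x_1,x_2,s)$, and set $\widehat H_L(\zeta):=\widehat H(\zeta_1/L^2,\zeta_2/L,\zeta_3)$. By Lemma \ref{l:sec}(d), $|\widehat H_L|\le C\langle\zeta_3\rangle^{-3}$, and $\widehat H_L\to\widehat H(0,0,\zeta_3)$ pointwise. For each $s$, $v$ solves the planar Oseen system with force $H$. Hence, with $\tilde\zeta_L:=(\zeta_1/L,\zeta_2,0)$,
$$
\widehat{v_L}=\frac{\mathbb P(\tilde\zeta_L)\,\widehat H_L}{i\zeta_1+|\tilde\zeta_L|^2},\qquad
\widehat{w^0_L}=\bigg[\frac{\mathbb P(\zeta_L)}{i\zeta_1+|\zeta_L|^2}-\frac{\mathbb P(\tilde\zeta_L)}{i\zeta_1+|\tilde\zeta_L|^2}\bigg]\widehat H_L .
$$
The bracket is bounded by $C\min(1,|\zeta_3|/|\zeta_2|)/(|\zeta_1|+\zeta_2^2)$. Therefore
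$$
|\widehat{v_L}|\le\frac{C\langle\zeta_3\rangle^{-2}}{|\zeta_1|+\zeta_2^2},\qquad
|\widehat{w^0_L}|\le\frac{C\langle\zeta_3\rangle^{-2}\langle\zeta_2\rangle^{-1}}{|\zeta_1|+\zeta_2^2}.
$$
The first majorant is in $L^{4/3}$ on $|\zeta_2|\le1$ and in $L^{5/3}$ on $|\zeta_2|\ge1$. The second is in $L^r$ for $1<r<3/2$. By dominated convergence and the Hausdorff--Young inequality,
\begin{equation}\label{conv}
v_L\to v_\infty\ \text{ in }L^4+L^{5/2},\qquad w^0_L\to w^0_\infty\ \text{ in }L^4\cap L^{10}.
\end{equation}
Since $H_3=0$, the limit has the form $v_\infty=V_\infty e_1$. Here $V_\infty$ is a bounded function of $x_3$ times the one-dimensional heat kernel in $(x_1,x_2)$, so $|V_\infty|\le C/(|x_1|^{1/2}+|x_2|)$.

The rescaled cut-off tends to zero almost everywhere. So $c_L\to v_\infty$ in $L^4+L^{5/2}$ as well, and $\cM_{c_L}w^0_L\to\cM_{v_\infty}w^0_\infty$ in $L^2$. By Lemma \ref{l:sec}(c), the fields $c_L$ satisfy the hypothesis of Lemma \ref{l:os}(ii), with $M$ independent of $L$ and $\chi$. By density of the Schwartz class,
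\begin{equation}\label{convM}
\cM_{c_L}\to\cM_{v_\infty}\quad\text{strongly, as operators from $\cY$ to $L^2$.}
\end{equation}

\step{Step 2. The limit problem.} We claim that the equation
$$
G_\infty=\cM_{v_\infty}w_\infty+w_\infty\otimes w_\infty,\qquad w_\infty=w_\infty^0+z,\qquad z=\cT_\infty G_\infty,
$$
has a symmetric solution $G_\infty\in L^2$. The transversal part $z'=(z_2,z_3)$ has to solve
$$
\partial_1z'-\Delta'z'+\nabla'\pi=-\Div'(w_\infty'\otimes w_\infty'),\qquad\Div'z'=0,
$$
with zero data at $x_1=-\infty$. This is the planar Navier-Stokes system perturbed by the field $w^0_\infty\in L^4(\R^3)$. With norms taken in $x'$, Ladyzhenskaya's inequality gives the a priori estimate
$$
\frac d{dx_1}\|z'\|_2^2+\|\nabla'z'\|_2^2\le C\|w^0_\infty\|_4^4\,(1+\|z'\|_2^2).
$$
As in \cite{La}, the system has a unique global solution in the energy class, and $z'\in L^4(\R^3)$. Hence $z'\in\cY$ by Lemma \ref{l:os}(i), and $V_\infty w_\infty'\in L^2$. The equation for $z_1$,
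$$
\partial_1z_1-\Delta'z_1=-\Div'\big[(V_\infty+w^0_{\infty,1}+z_1)\,w_\infty'\big],
$$
is then linear. It is solved in $\cY$ as in the proof of Lemma \ref{l:os}(ii). This proves the claim. Note that $w_\infty$ does not depend on $\chi$.

\step{Step 3. Large $L$.} Let $\bar w_L:=w_L^0+\cT_LG_\infty$. By Lemma \ref{l:os}(i), \eqref{conv} and \eqref{convM}, $\bar w_L\to w_\infty$ in $L^4$, and $G_\infty$ satisfies the rescaled equation \eqref{G} up to an error that tends to zero in $L^2$. The linearization of that equation at $G_\infty$ is ${\rm I}-\cM_{c_L+\bar w_L}\cT_L$. We compare it with ${\rm I}-\cM_{c_L+w_\infty}\cT_\infty$, whose inverse is bounded independently of $L$ and $\chi$ by Lemma \ref{l:os}(ii). Up to sign, the difference is
$$
\cM_{c_L}(\cT_L-\cT_\infty)+\cM_{w_\infty}(\cT_L-\cT_\infty)+\cM_{\bar w_L-w_\infty}\cT_L .
$$
The first operator has norm at most $CL^{-1}\|c_L\|_\infty=C\|(1-\chi)v\|_\infty$. By Lemma \ref{l:sec}(c), and since $v=0$ at $|s|=1$, we can fix $\chi$ so that this is as small as needed. The second operator tends to zero in norm, as one sees by splitting $w_\infty$ into a bounded field and a field that is small in $L^4$. The third also tends to zero in norm.

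Thus the linearization has a uniformly bounded inverse for large $L$. The quadratic remainder is bounded by $C\|G-G_\infty\|_2^2$. The contraction principle gives symmetric solutions $G_L\to G_\infty$, and the linearization at $G_L$ is again invertible. In the original variables, this says that ${\rm I}-\cM_{v_*-c_0}\cT$ is invertible on the symmetric fields of $L^2$. Since $\cM_{v_*-c_0}$ maps $\cZ$ into $L^2$, the operator $\cA$ is invertible on $\cZ$.

\step{Step 4. Passivity.} The rescaled fields $w_L$ converge in $L^4$, and a unit ball in the original variables has measure $O(L^{-4})$ in the rescaled ones. Hence the $L^4$ norm of $w$ on unit balls tends to zero, uniformly in the ball. By \eqref{star} and \eqref{fs}, $v_*$ solves a Stokes system whose right-hand side is $f$ plus the divergence of a quadratic polynomial in $v_*$, with coefficients bounded with all derivatives uniformly in $L$. Interior estimates for the Stokes system \cite[Section IV.4]{GaB}, iterated from the $L^4$ bound, show that $v_*$ is smooth and bounded in $C^2$ uniformly in $L$. By interpolation, $\|w\|_{C^1}\to0$.

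Now $f_*=f$ outside the support of $\chi$. On that support, $|f|$ is bounded away from zero independently of $L$, and $f_*-f\to0$ uniformly. Also $\inf|e_1+v|>0$. Lemma \ref{l:sec}(a) then gives the remaining assertions for large $L$.\done

The last lemma replaces a friction by a body. We recall the following facts on the exterior Stokes problem; see \cite[Chapter V]{GaB} and \cite[Chapter 5]{HB}. Let a prolate spheroid of size $r$, centered at $0$, translate with velocity $e$. Then its Stokes flow and pressure satisfy $|\nabla^j\psi|\le Cr|e||x|^{-1-j}$ and $|\nabla^j\pi|\le Cr|e||x|^{-2-j}$. The force on the liquid is $r\,\mathsf Re$, where $\mathsf R=\alpha_0{\rm I}+\beta_0\,\nu\otimes\nu$ is positive definite, $\nu$ is the axis, and $\beta_0\ne0$.

Let $\nu_1,\dots,\nu_6$ be the axes through the vertices of an icosahedron. The matrices $\nu_j\otimes\nu_j$ form a basis of the symmetric matrices, and their sum is $2{\rm I}$. So the corresponding $\mathsf R_j$ also form a basis, and their sum is a positive multiple of ${\rm I}$. Consequently, there is $\vartheta_0\in(0,1)$ such that every nonzero matrix in
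$$
\cK:=\{K=K^\top:\ |K-\kappa{\rm I}|\le\vartheta_0\kappa\ \text{ for some }\kappa\ge0\}
$$
has the form $K=\sum_jl_j(K)\mathsf R_j$, with $l_j$ linear and $l_j(K)>0$. Here $|\cdot|$ is the operator norm.

\begin{lemma}\label{l:body}
Let $\lambda$ range over a compact convex set of parameters in a Euclidean space. Let $K_\lambda:\R^3\to\cK$ be continuous, symmetric under the reflection, supported in $B_R$ and affine in $\lambda$, with $\{K_\lambda\ne0\}$ independent of $\lambda$. Let $x_\lambda$ be an affine function of $\lambda$ with values in a segment of the plane $x_3=0$ outside $B_{R+2}$. Then there are a ball $B_{R_1}$ and, for large $n$, symmetric bodies $\cB_{n,\lambda}\subset B_{R_1}$ with the following properties.
\begin{itemize}
\item[\rm(i)] For each $n$, the $\cB_{n,\lambda}$ are the images of one smooth body, diffeomorphic to a ball, under diffeomorphisms that depend smoothly on $\lambda$.
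\item[\rm(ii)] The centroid of $\cB_{n,\lambda}$ tends to $x_\lambda$, uniformly in $\lambda$.
\item[\rm(iii)] Let $\cV$ be the space of solenoidal fields in $W^{1,2}(B_{R_1})$. There is a sequence of smooth, compactly supported solenoidal fields, dense in $\cV$, with the following property. For each member $\varphi$ and each sequence $\lambda_n\to\lambda$, there are solenoidal fields $\varphi_n$, supported in $B_{R_1}$, bounded in $W^{1,2}$ and equal to $\varphi$ on $\cB_{n,\lambda_n}$, such that $\|\nabla\varphi_n\|_1\to0$ and
\begin{equation}\label{brink}
\int\nabla U_n:\nabla\varphi_n+\int K_{\lambda_n}U_n\cdot\varphi\to0
\end{equation}
for every bounded sequence $U_n\in\cV$ with $U_n=0$ on $\cB_{n,\lambda_n}$.
\end{itemize}
\end{lemma}

\pf Put $d:=1/n$, and tile the half-space $x_3>0$ by cubes of side $d$. In each cube whose center $z$ satisfies $K_\lambda(z)\ne0$, place six spheroids at six fixed relative positions. Give them the axes $\nu_j$ and the sizes $r_j:=d^3l_j(K_\lambda(z))$. Reflect this configuration in the plane $x_3=0$, and add the ball of radius $d$ centered at $x_\lambda$. The spheroids have total volume $O(d^6)$, so the ball carries almost all the volume.

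\step{The correctors.} Consider a spheroid with center $x_0$ and size $r$, and its Stokes flow $(\psi,\pi)$ with velocity $\varphi(x_0)$. Cut both off in an annulus around $x_0$, of radii proportional to $d$ and contained in the cube. Restore the divergence condition in the annulus by Bogovski\u{\i}'s operator, and call the result $(\tilde\psi,\tilde\pi)$. Then $\|\nabla\tilde\psi\|_2^2\le Cd^3$ and $\|\nabla\tilde\psi\|_1\le Cd^4$.

Outside the spheroid, the field $\mathfrak h:=-\Delta\tilde\psi+\nabla\tilde\pi$ is supported in the annulus. It is bounded by $Crd^{-3}\le C$, and its integral is $-r\,\mathsf R\varphi(x_0)$ by the balance of forces. Let $U$ be solenoidal and zero on the spheroid, with mean $\bar U$ over the cube. Integration by parts and Poincar\'e's inequality give
$$
\int\nabla U:\nabla\tilde\psi=\int\mathfrak h\cdot U=-r\,\mathsf R\varphi(x_0)\cdot\bar U+O\big(d^{5/2}\|\nabla U\|_{L^2(\text{cube})}\big).
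$$
We sum over the $O(d^{-3})$ spheroids and use $\sum_jr_j\mathsf R_j=d^3K_\lambda(z)$. The errors add up to $O(d)\|\nabla U\|_{L^2(B_{R_1})}$. So the sum of the fields $\tilde\psi$ satisfies \eqref{brink}, and its gradient is bounded in $L^2$ and is $O(d)$ in $L^1$.

To match $\varphi$ exactly, we add near each spheroid a solenoidal cut-off of $\varphi-\varphi(x_0)$ at the scale $r$. Near the ball we add a solenoidal cut-off of $\varphi$ at the scale $d$. These additions have total Dirichlet integral $O(d)$.

\step{Connecting the pieces.} Fix $n$. The configurations for different $\lambda$ are images of a reference one under symmetric diffeomorphisms that are smooth in $\lambda$ and equal to the identity outside a fixed ball. It suffices to dilate around each spheroid and to translate the ball. In the reference configuration, join the pieces by disjoint smooth arcs into a symmetric tree. Thicken the arcs into thin tubes and round the corners. The images of this body satisfy (i), and also (ii) if the tubes are thin enough.

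We show that thin tubes do not affect (iii). A compactly supported solenoidal field in $W^{1,2}$ that vanishes on the pieces is a $W^{1,2}$ limit of smooth solenoidal fields $\Phi$ that vanish near them. In a tubular neighborhood of an arc, the Poincar\'e homotopy along the normal discs gives $\Phi=\curl\mathfrak a$, with $\mathfrak a=0$ on the arc and near its ends. Let $\chi_\epsilon$ be a logarithmic cut-off, equal to $1$ within distance $\epsilon^2$ of the arc and to $0$ beyond distance $\epsilon$. Since $|\mathfrak a|$ is bounded by a multiple of the distance to the arc,
$$
\|\nabla\curl(\chi_\epsilon\mathfrak a)\|_2^2=O(1/|\log\epsilon|).
$$
The field $\Phi-\curl(\chi_\epsilon\mathfrak a)$ vanishes near the arc. Thus the fields that vanish near the whole tree are dense among those that vanish on the pieces.

Apply this to the fields $\varphi-\varphi_n$, pulled back to the reference configuration by the Piola transformation, for the first $n$ members $\varphi$ and all $\lambda$. They form a compact set in $W^{1,2}$. So one choice of thickness allows us to make them all vanish on the body, by changing $\varphi_n$ inside $B_{R_1}$ by at most $1/n$ in $W^{1,2}$.\done

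\noindent{\em Proof of Theorem \ref{th}.} We use the normalization \eqref{norm}. Choose $\vartheta$ with $\tan2\vartheta\le\vartheta_0/2$, and let $F_0$ and $L_0$ be given by Lemmas \ref{l:sec} and \ref{l:wing}. Put $W(\alpha):=F_0L_0$ and $L:=|{\rm F}|/F_0$. Then $\int f_*={\rm F}$. Write $U_*:=e_1+v_*$.

For a field $f$, let $f^\perp$ be its component orthogonal to $U_*$, and define
$$
\mathsf K[f]:=|U_*|^{-2}\big((f\cdot U_*)\,{\rm I}+f^\perp\otimes U_*+U_*\otimes f^\perp\big).
$$
This matrix equals its transpose, is linear in $f$, and satisfies $\mathsf K[f]U_*=f$. Let $K:=\mathsf K[-f_*]\in L^1\cap L^\infty$. By passivity, $|K-\kappa{\rm I}|\le\frac12\vartheta_0\kappa$, where $\kappa:=-f_*\cdot U_*/|U_*|^2$ is positive in $\Pi$. Equation \eqref{star} becomes the Brinkman system
\begin{equation}\label{Br}
v_*+\cO KU_*-\cT(v_*\otimes v_*)=0,\qquad\int KU_*=-{\rm F}.
\end{equation}
We do not know that this solution is nondegenerate. We compensate by letting the friction depend on the unknown flow.

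\step{Step 1. A compactness property.} For $1<q<2$, the operator $\cO$ and its adjoint satisfy
$$
\|\cO f\|_{2q/(2-q)}+\|D^2\cO f\|_q\le C\|f\|_q ;
$$
see \cite[Section VII.4]{GaB}. With $q=4/3$ and $q=5/4$, Rellich's theorem shows that $\cO^*$ is compact from $L^q$ into the solenoidal fields of $W^{1,2}(B)$, for every ball $B$. By duality,
\begin{equation}\label{cpt}
\text{$\cO$ is compact from the dual of that space into $L^4\cap L^5$.}
\end{equation}

Measure forces by $[\![f]\!]:=\|\cO f\|_\cZ+|\int f|$, and consider the operator
$$
\cC w:=\Div(\cM_{c_0}w)+Kw,\qquad w\in\cZ .
$$
It is compact for $[\![\cdot]\!]$. This follows from \eqref{cpt}, after approximating $K$ by compactly supported matrices. Its values are limits of symmetric fields in $C_0^\infty(\Pi)$. Compose $\cC$ with the operators of averaging over the cubes of finer and finer grids that exhaust $\R^3$. Their adjoints converge strongly to the identity, so the compositions converge to $\cC$ in norm. Hence $\cC$ is a norm limit of finite-rank operators
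$$
\cC_Jw=\sum_{j=1}^J\ell_j(w)f_j,\qquad \ell_j\in\cZ^*,\quad f_j\in C_0^\infty(\Pi)\ \text{ symmetric.}
$$

\step{Step 2. The adjusted friction.} Fix symmetric fields $g_1,g_2\in C_0^\infty(\Pi)$ with $\int g_i=e_i$. Let $\chi_R$ be a radial cut-off supported in $B_R$ and equal to $1$ on $B_{R/2}$. For $w\in\cZ$ and $d\in\R^2$, put
$$
K_{w,d}:=\mathsf K\big[-\chi_Rf_*-\cC_Jw+d_1g_1+d_2g_2\big],\qquad v:=v_*+w .
$$
We identify $\R^2$ with the plane $x_3=0$. Given small $E\in\cZ$ and $E'\in\R^2$, consider the system
\begin{equation}\label{sys}
v+\cO K_{w,d}(e_1+v)-\cT(v\otimes v)=E,\qquad\int K_{w,d}(e_1+v)+{\rm F}=E'.
\end{equation}
After subtraction of \eqref{Br} it reads
$$
\cA w+\cO(d_1g_1+d_2g_2)+\cO\mathcal G-\cT(w\otimes w)=E,\qquad d+\int\mathcal G=E',
$$
where
$$
\mathcal G:=(\cC-\cC_J)w+(1-\chi_R)f_*+(K_{w,d}-K)w .
$$
By Lemma \ref{l:wing}, the linear map $(w,d)\mapsto(\cA w+\cO(d_1g_1+d_2g_2),d)$ is invertible. We choose three parameters in turn.
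\begin{itemize}
\item We take $J$ so large that $\cC-\cC_J$ is small compared with the inverse of this map.
\item We take $r$ so small that the quadratic terms have a small Lipschitz constant on $\mathcal U:=\{\|w\|_\cZ\le r,\ |d|\le r\}$. We also require $|\mathsf K[-\cC_Jw+d_1g_1+d_2g_2]|\le\frac12\vartheta_0\kappa$ on $\mathcal U$. This is possible because the $f_j$ and $g_i$ have compact support in $\Pi$.
\item We take $R$ so large that $B_{R/2}$ contains these supports, and that $(1-\chi_R)f_*$ and $(1-\chi_R)K$ are sufficiently small in $L^1\cap L^2$.
\end{itemize}
Then $K_{w,d}$ takes values in $\cK$ and vanishes exactly where $\chi_RK$ does. By the contraction principle there is $r_0>0$ such that, whenever $\|E\|_\cZ+|E'|\le r_0$, system \eqref{sys} has a unique solution $(w,d)=\mathcal S(E,E')$ in $\mathcal U$. The map $\mathcal S$ is continuous.

\step{Step 3. The reaction of the body.} One more parameter is needed to balance the torque. Let $e$ be the unit vector orthogonal to ${\rm F}$ and $e_3$ with $(e\times{\rm F})_3=|{\rm F}|$. Put
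$$
x(t):=(R+3)\,{\rm F}/|{\rm F}|+te,\qquad |t|\le t_*,
$$
so that $(x(t)\times{\rm F})_3=t|{\rm F}|$. Here
$$
t_*:=1+\sup_{\mathcal U}|m(w,d)|/|{\rm F}|,\qquad m(w,d):=-\int K_{w,d}(e_1+v)\cdot(e_3\times x).
$$
Apply Lemma \ref{l:body} to $K_{w,d}$ and $x(t)$, with the parameter $\lambda=(\ell_1(w),\dots,\ell_J(w),d,t)$. For $(w,d)\in\mathcal U$ and $|t|\le t_*$, let $v'$ solve the {\em linear} Oseen problem
\begin{equation}\label{lin}
\partial_1v'-\Delta v'+\nabla p=-\Div(v\otimes v),\quad\Div v'=0\quad\text{outside }\cB_{n,\lambda},\qquad v'=-e_1\ \text{ on }\cB_{n,\lambda}.
\end{equation}
Since $v\otimes v\in L^2$, there is a unique weak solution with $\nabla v'\in L^2$ and $v'\in L^6$ \cite[Sections VII.1, VII.2]{GaB}. It is symmetric. We can lift the boundary value by one fixed solenoidal field equal to $-e_1$ on $B_{R_1}$. The energy estimate then bounds $\|\nabla v'\|_2$ independently of $n$, $w$, $d$ and $t$.

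For compactly supported solenoidal $\varphi\in W^{1,2}(\R^3)$, define the reaction of the body by
$$
\langle\mathfrak g,\varphi\rangle:=\int_{\R^3}\partial_1v'\cdot\varphi+(\nabla v'-v\otimes v):\nabla\varphi .
$$
This vanishes if $\varphi=0$ on $\cB_{n,\lambda}$. Every field in $\cV$ has a compactly supported solenoidal extension of comparable norm. So $\mathfrak g$ is a uniformly bounded element of $\cV^*$, and $v'=\cT(v\otimes v)+\cO\mathfrak g$. Let
$$
\mathfrak r:=\mathfrak g+K_{w,d}(e_1+v')\in\cV^*
$$
be the difference between the true reaction and Brinkman's. Then
\begin{equation}\label{vp}
v'+\cO K_{w,d}(e_1+v')-\cT(v\otimes v)=\cO\mathfrak r .
\end{equation}

We claim that $\mathfrak r\rightharpoonup0$ in $\cV^*$ as $n\to\infty$, along any sequence $(w_n,d_n,t_n)$. We may assume $\lambda_n\to\lambda$. For $\varphi$ and $\varphi_n$ as in Lemma \ref{l:body}(iii), we have $\langle\mathfrak g,\varphi\rangle=\langle\mathfrak g,\varphi_n\rangle$. By interpolation, $\varphi_n\to0$ in $L^2$ and $\nabla\varphi_n\to0$ in $L^{5/3}$. Since $v\otimes v$ is bounded in $L^{5/2}$,
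$$
\langle\mathfrak g,\varphi\rangle=\int\nabla v':\nabla\varphi_n+o(1).
$$
Now \eqref{brink}, with $U_n=e_1+v'$, gives $\langle\mathfrak r,\varphi\rangle\to0$. The claim follows by density. In view of \eqref{cpt}, the quantities
$$
E:=\cO\mathfrak r,\qquad E':=\big(\langle\mathfrak r,e_1\rangle,\langle\mathfrak r,e_2\rangle\big),\qquad
E'':=\langle\mathfrak r,e_3\times x\rangle-\big((x_G-x(t))\times{\rm F}\big)_3
$$
tend to zero, uniformly in $(w,d,t)$. For $E''$ we have also used Lemma \ref{l:body}(ii). Fix $n$ so large that $\|E\|_\cZ+|E'|\le r_0$ and $|E''|\le|{\rm F}|$.

\step{Step 4. The fixed point.} The map
$$
(w,d,t)\longmapsto\Big(\mathcal S(E,E'),\ \frac{m(w,d)+E''}{|{\rm F}|}\Big)
$$
sends $\mathcal U\times[-t_*,t_*]$ into itself, and its range is relatively compact by \eqref{cpt}. It is also continuous. Indeed, if $(w,d,t)$ converges, the bodies converge smoothly by Lemma \ref{l:body}(i). Every weak limit of the solutions $v'$ then solves the limiting problem \eqref{lin}, whose solution is unique. So $\mathfrak r$ converges weakly, and $(E,E',E'')$ converges strongly. By Schauder's theorem there is a fixed point. Let $\cB$ be the corresponding body.

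At the fixed point, subtraction of \eqref{vp} from \eqref{sys} shows that $z:=v-v'$ satisfies $z+\cO K_{w,d}z=0$. The energy identity $\|\nabla z\|_2^2+\int K_{w,d}z\cdot z=0$ gives $z=0$. Thus $u:=v=v'$ is a weak solution of the nonlinear equations in \eqref{fall}, with $u=\xi$ at $\Sigma$, $\nabla u\in L^2$ and $u\in L^6$. Such a solution is smooth up to the boundary and tends to zero at infinity \cite[Sections X.1, X.5]{GaB}.

For a rigid field $\varphi$, integration by parts gives $\langle\mathfrak g,\varphi\rangle=\int_\Sigma\varphi\cdot T(u,p)\cdot n$. By symmetry, the third component of the force and the first two components of the torque vanish. By the second equation in \eqref{sys},
$$
\int_\Sigma T(u,p)\cdot n=E'-\int K_{w,d}(e_1+v)={\rm F}.
$$
Finally, $t|{\rm F}|=m(w,d)+E''$ at the fixed point. Hence the third component of the torque about $x_G$ is
$$
\langle\mathfrak g,e_3\times x\rangle-(x_G\times{\rm F})_3=m(w,d)+E''-(x(t)\times{\rm F})_3=0 .
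$$
All the equations in \eqref{fall} hold, and the proof is complete.\done

\begin{remark}\rm
By \eqref{energy}, the energy dissipated per unit weight and per unit length of path equals $\cos\alpha$. Theorem \ref{th} shows that this quantity can take every value in $(0,1]$. In particular, no estimate of the form $|{\rm F}|\,|\xi|\le C\mu\|D(u)\|_2^2$ holds for steady falls with a constant independent of the body. A large Reynolds number enters the construction through the parameter $h$ of Lemma \ref{l:sec}, and our argument gives no information on the spectrum of the resulting flow. Whether almost horizontal glides can be stable, and so be terminal states of bodies released from rest, remains open.
\end{remark}

\end{document}
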